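\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Cosystolic Expansion via Partitions into Stars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the local to global criterion of Evra and Kaufman for cosystolic expansion.
It rests on one combinatorial lemma: a small set of faces can be partitioned into pieces that hardly interact, each lying in the star of a vertex.
The proof uses neither locally minimal cochains nor spectral estimates.
It needs no bound on the degree, and it needs coboundary expansion only in the links of vertices.
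\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

In an expander graph, a set of vertices with a small boundary is almost empty or almost everything.
Linial and Meshulam \cite{LinM} and Gromov \cite{Gro} extended this property to cochains on simplicial complexes.
For complexes of bounded degree, the standard way to obtain expansion of this kind is a criterion of Evra and Kaufman \cite{EK}, which derives it from expansion of the links.
The purpose of this paper is to give a simpler proof of that criterion.

\subsection{Gromov's question}

By a \emph{$d$-complex} we mean a finite pure $d$-dimensional simplicial complex.
A $d$-complex $X$ has the \emph{$c$-topological overlapping property} if, under every continuous map $X\to\mathbb{R}^d$, some point is covered by at least a $c$-fraction of the $d$-faces.
Gromov asked whether large complexes of bounded degree can have this property.
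The answer is due to Kaufman, Kazhdan and Lubotzky \cite{KKL} for $d=2$, and to Evra and Kaufman in general.

\begin{thm}[\cite{EK}] \label{thm-top}
For each $d\ge1$ there are $c>0$ and arbitrarily large $d$-complexes, of uniformly bounded degree, with the $c$-topological overlapping property.
\end{thm}

\subsection{Expansion and topological overlap}

Let $X$ be a $d$-complex. For $-1\le k\le d$, let $X(k)$ be its set of faces with $k+1$ vertices, so that $X(-1)=\{\emptyset\}$.
Let $C^k=C^k(X)$ be the space of functions $X(k)\to\F_2$, each identified with its support, and let $C^{-2}=0$.
The coboundary of $f\in C^k$ is given by $\delta f(\tau)=\sum_{v\in\tau}f(\tau\setminus\{v\})$ for $\tau\in X(k+1)$.
We write $Z^k=\{f\in C^k:\delta f=0\}$ and $B^k=\delta C^{k-1}\subset Z^k$.
The weight of a face and the norm of a cochain are
\begin{equation}
w(\sigma)=\frac{|\{F\in X(d):\sigma\subset F\}|}{\binom{d+1}{|\sigma|}\,|X(d)|},
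\qquad
\|f\|=\sum_{\sigma\in f}w(\sigma).
\end{equation}
Thus $w$ is a probability measure on each $X(k)$.

\begin{dfn}[Coboundary and cosystolic expanders]
The complex $X$ is a \emph{$\beta$-coboundary expander} if
$\|\delta f\|\ge\beta\min_{b\in B^k}\|f+b\|$ for all $0\le k\le d-1$ and $f\in C^k$.
With the convention $\min\emptyset=\infty$, put
\begin{equation}
Exp_z^k(X)=\min_{f\in C^k\setminus Z^k}\frac{\|\delta f\|}{\min_{z\in Z^k}\|f+z\|},
\qquad
Syst^k(X)=\min_{z\in Z^k\setminus B^k}\|z\|.
\end{equation}
The complex is an \emph{$(\epsilon,\mu)$-cosystolic expander} if $Exp_z^k(X)\ge\epsilon$ and $Syst^k(X)\ge\mu$ for all $0\le k\le d-1$.
\end{dfn}

Large cosystolic expanders of bounded degree have the topological overlapping property \cite{Gro,DKW}, so Theorem \ref{thm-top} reduces to finding such expanders.

\subsection{A criterion for cosystolic expansion}

\begin{dfn}
Let $X$ be a $d$-complex.
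\begin{itemize}
\item The \emph{skeleton} $X^{(k)}$ consists of the faces of dimension at most $k$.
\item The \emph{link} of $\sigma\in X$ is the $(d-|\sigma|)$-complex $X_\sigma=\{\tau\setminus\sigma:\sigma\subset\tau\in X\}$.
It is \emph{proper} if $1\le|\sigma|\le d-1$.
We say that $X$ has \emph{$Q$-bounded degree} if $|X_v|\le Q$ for every vertex $v$.
\item $X$ is an \emph{$\alpha$-skeleton expander} if, for every $A\subset X(0)$, the set $E(A,A)$ of edges inside $A$ satisfies
$\|E(A,A)\|\le4(\|A\|^2+\alpha\|A\|)$.
\end{itemize}
\end{dfn}

We prove the criterion in the following form.

\begin{thm}[Main Theorem] \label{thm-main}
Let $d\ge1$ and $0<\beta\le1$, and put
\begin{equation} \label{eq-mu}
\mu=\left(\frac{\beta}{22\,(d+2)!}\right)^{2^d}.
\end{equation}
Let $X$ be a $d$-complex such that:
\begin{itemize}
\item The link of every vertex is a $\beta$-coboundary expander.
\item $X$ and its proper links are $\mu$-skeleton expanders.
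\end{itemize}
Then $Exp_z^k(X)\ge\mu$ for $0\le k\le d-2$, and $Syst^r(X)\ge\mu$ for $0\le r\le d-1$.
In particular $X^{(d-1)}$, with the norm of $X$, is a $(\mu,\mu)$-cosystolic expander.
\end{thm}

Since $\beta$ may always be decreased, taking $\epsilon=\alpha=\mu$ gives the Main Theorem of \cite{EK} and its sharper form \cite[Theorem~3.1]{EK}.
Those statements assume in addition that $X$ has $Q$-bounded degree and that \emph{all} proper links are coboundary expanders.
As in \cite[Theorem~3.1]{EK}, the inequalities are measured in the norm of $X$.
If the skeleton is given its own norm, the constants become $(\mu/Q^2,\mu/Q)$ by Lemma \ref{lem-skel}, and some dependence on $Q$ is then unavoidable (Remark \ref{rem-norm}).

Several proofs of the criterion and its variants are known.
The original one passes to a locally minimal cochain and follows ladders of ``fat'' faces down through the dimensions, applying coboundary expansion at each level.
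This method was extended to other coefficients by Kaufman and Mass \cite{KM1}, and to sheaves on posets by First and Kaufman \cite{FK}.
A second method, due to Kaufman and Mass \cite{KM2} and to Dikstein and Dinur \cite{DD}, replaces the ladders by averaging arguments, and \cite{KM3} combines the two.
The second method gives much better constants than \eqref{eq-mu}, and the dependence on the degree was first removed in \cite{DD}.
It assumes spectral expansion, which is stronger than skeleton expansion.
It also still requires a reduction to (approximately) locally minimal cochains, and a use of coboundary expansion in the links of each dimension.

In our proof the only induction on dimension is Lemma \ref{lem-apex}, which concerns sets of faces and involves no coboundaries.
It cuts a small cocycle into disjoint pieces, one for each vertex, and we correct all the pieces at once.
No notion of minimality, no ladders and no averaging operators are needed.

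Some ingredients are borrowed.
The dense faces in Lemma \ref{lem-apex}, the squaring of their threshold, and the estimate at the remaining faces come from \cite[\S3]{EK}.
The closest precedent for the decomposition is the work of Cohen, Leigh, Reiner, Ta-Shma and Tzalik \cite{CLRTT} on lossless cubical complexes.
Building on \cite{FK}, they cover a small cochain by local pieces, indexed by the terminal elements of a hierarchy of heavy vertices, and prove an inequality of the same shape as \eqref{eq-split}.
Their pieces overlap, and they conclude through local minimality.
What we add is the inductive construction of an exact partition indexed by vertices, and its use to fill cocycles directly.
The general plan of cutting, filling the pieces and repeating on a smaller remainder is familiar from metric geometry, see \cite{Wen}.

\subsection{Organization of the paper}

Section \ref{sec-pre} collects elementary facts about weights and links.
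Section \ref{sec-main} proves Theorem \ref{thm-main}, without appeal to any outside result.
For completeness, Section \ref{sec-ram} recalls how Theorem \ref{thm-top} follows.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries on weights and links} \label{sec-pre}

Throughout this section $X$ is a $d$-complex with $d\ge1$.

\subsection{Weights}

Denote the weight and the norm of the link $X_\sigma$ by $w_\sigma$ and $\|\cdot\|_\sigma$.
The identity $\binom{d+1}{s}\binom{d+1-s}{t}=\binom{d+1}{s+t}\binom{s+t}{t}$ gives
\begin{equation} \label{eq-link}
w(\sigma\cup\tau)=\binom{|\sigma|+|\tau|}{|\tau|}\,w(\sigma)\,w_\sigma(\tau)
\qquad(\tau\in X_\sigma).
\end{equation}
Summing over the vertices of $X_\sigma$, we get
\begin{equation} \label{eq-up}
\sum_{\sigma\subset\tau\in X(k+1)}w(\tau)=(k+2)\,w(\sigma)
\qquad(\sigma\in X(k),\ k<d).
\end{equation}
For $k\ge0$, $A\subset X(k)$ and $\rho\in X(k-1)$, put $A_\rho=\{u\in X_\rho(0):\rho\cup\{u\}\in A\}$.
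Each member of $A$ can be written as $\rho\cup\{u\}$ in $k+1$ ways, so \eqref{eq-link} also gives
\begin{equation} \label{eq-avg}
\sum_{\rho\in X(k-1)}w(\rho)\,\|A_\rho\|_\rho=\|A\|.
\end{equation}

\subsection{Links and stars}

For a vertex $v$, let $C^k[v]\subset C^k$ consist of the cochains supported on the \emph{star} of $v$, that is, on the faces containing $v$.
The next lemma restates coboundary expansion of $X_v$ in terms of these cochains.

\begin{lem} \label{lem-star}
Suppose that $X_v$ is a $\beta$-coboundary expander, where $0<\beta\le1$.
For every $0\le k\le d-1$ and $f\in C^k[v]$ there is $g\in C^{k-1}[v]$ with
\begin{equation}
\beta\,\|f+\delta g\|\le\|\delta f\|
\qquad\text{and}\qquad
\beta\,\|g\|\le\|\delta g\|.
\end{equation}
\end{lem}

\begin{proof}
If $k=0$, then $\|\delta f\|=2\|f\|$ by \eqref{eq-up}, and we take $g=0$. Let $k\ge1$.
Adding $v$ to each face defines linear bijections $I:C^{j-1}(X_v)\to C^j[v]$, for $0\le j\le d$, which commute with $\delta$.
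By \eqref{eq-link} they satisfy $\|I\varphi\|=(j+1)\,w(v)\|\varphi\|_v$.
Write $f=I\varphi$, and choose $\psi\in C^{k-2}(X_v)$ with $\beta\|\varphi+\delta\psi\|_v\le\|\delta\varphi\|_v$.
Then $g=I\psi$ satisfies $\beta\|f+\delta g\|\le\frac{k+1}{k+2}\|\delta f\|$.
This proves the first inequality for all $k$.

Applying it to $g$ in place of $f$, we find $g'\in C^{k-2}[v]$ with $\beta\|g+\delta g'\|\le\|\delta g\|$.
Replacing $g$ by $g+\delta g'$ does not change $\delta g$, and gives the second inequality as well.
\end{proof}

\subsection{Skeletons}

The following lemma serves only to translate between the two norms on a skeleton.

\begin{lem} \label{lem-skel}
Let $w'$ be the weight function of the $(d-1)$-complex $X^{(d-1)}$.
If $X$ has $Q$-bounded degree, then $Q^{-1}\le w/w'\le Q$.
If all $(d-1)$-faces lie in equally many $d$-faces, then $w=w'$.
\end{lem}

\begin{proof}
For $\sigma\in X(d-1)$, the ratio $w(\sigma)/w'(\sigma)$ is the number of $d$-faces containing $\sigma$, divided by the average of this number over $X(d-1)$.
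This proves both claims on $X(d-1)$.
They pass to lower dimensions because $w$ and $w'$ both satisfy \eqref{eq-up}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cosystolic expansion criterion} \label{sec-main}

Both conclusions of Theorem \ref{thm-main} follow from a filling inequality for small cocycles.

\begin{thm} \label{thm-fill}
Let $X$, $\beta$ and $\mu$ be as in Theorem \ref{thm-main}, and let $0\le k\le d-1$.
Every $h\in Z^k$ with $\|h\|<\mu$ can be written as $h=\delta g$, where $g\in C^{k-1}$ and
\begin{equation}
\|g\|\le\frac{3}{\beta}\,\|h\|.
\end{equation}
\end{thm}

\subsection{Sketch of the proof of Theorem \ref{thm-fill}}

We assign each face of $h$ to one of its vertices, so that two faces lying in a common $(k+1)$-face are rarely assigned to different vertices.
This writes $h$ as a sum of pieces $h_v\in C^k[v]$ whose coboundaries can rarely cancel one another.
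Since $\delta h=0$, these coboundaries are small in total.
By Lemma \ref{lem-star} the pieces are then close to coboundaries, and subtracting these coboundaries halves the norm of $h$.

\subsection{Partitions into stars}

\begin{dfn}[Apex maps and conflicts]
An \emph{apex map} for $A\subset X(k)$ is a choice of a vertex $a(\sigma)\in\sigma$ for each $\sigma\in A$.
A \emph{conflict} of $a$ is a $(k+1)$-face containing two faces $\sigma,\sigma'\in A$ with $a(\sigma)\ne a(\sigma')$.
The set of conflicts is denoted by $T(a)\subset X(k+1)$.
\end{dfn}

Define $M_{-1}=0$ and $M_k=(k+2)M_{k-1}+4(k+1)(k+2)$.
Dividing by $(k+2)!$ shows that
\begin{equation} \label{eq-M}
M_k=4\,(k+2)!\sum_{j=0}^k\frac1{j!}\le 11\,(k+2)!.
\end{equation}

\begin{lem} \label{lem-apex}
Let $X$ be a $d$-complex, $-1\le k\le d-1$ and $0<\eta\le1$.
Suppose that $X_\rho$ is an $\eta^{2^k}$-skeleton expander whenever $|\rho|\le k$.
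Then every $A\subset X(k)$ with $\|A\|<\eta^{2^{k+1}-1}$ has an apex map $a$ with
\begin{equation}
\|T(a)\|\le M_k\,\eta\,\|A\|.
\end{equation}
\end{lem}

\begin{proof}
We use induction on $k$.
For $k=-1$, the assumption $\|A\|<1$ says that $A$ has no members, and there is nothing to prove.
Let $k\ge0$, and consider the set of dense faces
\[
D=\{\rho\in X(k-1):\|A_\rho\|_\rho\ge\eta\}.
\]
By \eqref{eq-avg} we have $\|D\|\le\|A\|/\eta<(\eta^2)^{2^k-1}$.
Since $(\eta^2)^{2^{k-1}}=\eta^{2^k}$, the induction hypothesis applies with $\eta^2$ in place of $\eta$.
It gives an apex map $a'$ for $D$ with
\[
\|T(a')\|\le M_{k-1}\,\eta^2\,\|D\|\le M_{k-1}\,\eta\,\|A\|.
\]
If $\sigma\in A$ contains a member $\rho$ of $D$, choose one and put $a(\sigma)=a'(\rho)$.
Otherwise let $a(\sigma)$ be any vertex of $\sigma$.
Observe that if $\sigma\in A\setminus T(a')$, then $a(\sigma)=a'(\rho)$ for \emph{every} $\rho\in D$ contained in $\sigma$.

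Let $\tau\in T(a)$. Choose $\sigma,\sigma'\in A$ inside $\tau$ with $a(\sigma)\ne a(\sigma')$, and let $\rho=\sigma\cap\sigma'\in X(k-1)$.
There are two cases.
\begin{enumerate}
\item $\rho\in D$.
Then $\sigma$ or $\sigma'$ lies in $T(a')$, since otherwise $a(\sigma)=a'(\rho)=a(\sigma')$.
By \eqref{eq-up}, the total weight of these conflicts is at most
\[
(k+2)\,\|T(a')\|\le(k+2)\,M_{k-1}\,\eta\,\|A\|.
\]
\item $\rho\notin D$.
Then $\tau\setminus\rho$ is an edge of $X_\rho$ inside $A_\rho$.
As $\|A_\rho\|_\rho<\eta$ and $\eta^{2^k}\le\eta$, skeleton expansion gives $\|E(A_\rho,A_\rho)\|_\rho\le8\eta\|A_\rho\|_\rho$.
By \eqref{eq-link} and \eqref{eq-avg}, the total weight of these conflicts is at most
\[
\binom{k+2}{2}\sum_{\rho\in X(k-1)\setminus D}w(\rho)\cdot8\eta\,\|A_\rho\|_\rho\le4(k+1)(k+2)\,\eta\,\|A\|.
\]
\end{enumerate}
The two bounds add up to $M_k\eta\|A\|$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-fill}}

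\begin{proof}
Put $\eta=\beta/(22\,(d+2)!)$.
Then $\mu=\eta^{2^d}$ is at most $\eta^{2^k}$ and at most $\eta^{2^{k+1}-1}$, so Lemma \ref{lem-apex} applies to the support of $h$.
By \eqref{eq-M}, the resulting apex map satisfies $(k+2)\|T(a)\|\le\frac\beta2\|h\|$.
Let $h_v\in C^k[v]$ consist of the faces of $h$ with apex $v$.
Then $h=\sum_vh_v$ and $\|h\|=\sum_v\|h_v\|$.

For $\tau\in X(k+1)$, we count the vertices $v$ with $\delta h_v(\tau)\ne0$.
They all belong to $\tau$, so there are at most $k+2$ of them.
If $\tau\notin T(a)$, then all faces of $h$ inside $\tau$ have the same apex.
In that case there is one such $v$ if $\delta h(\tau)\neq0$, and none otherwise. Hence
\begin{equation} \label{eq-split}
\sum_v\|\delta h_v\|\le\|\delta h\|+(k+2)\,\|T(a)\|\le\|\delta h\|+\frac\beta2\,\|h\|.
\end{equation}

Apply Lemma \ref{lem-star} to each $h_v$ to obtain $g_v\in C^{k-1}[v]$, and put $g_1=\sum_vg_v$.
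Since $\delta h=0$,
\begin{equation} \label{eq-half}
\|h+\delta g_1\|\le\sum_v\|h_v+\delta g_v\|\le\frac1\beta\sum_v\|\delta h_v\|\le\frac12\,\|h\|,
\end{equation}
and therefore
\begin{equation}
\beta\,\|g_1\|\le\sum_v\|\delta g_v\|\le\sum_v\bigl(\|h_v\|+\|h_v+\delta g_v\|\bigr)\le\frac32\,\|h\|.
\end{equation}
Now $h+\delta g_1$ is again a cocycle of norm less than $\mu$, so we may repeat this step and obtain $g_2,g_3,\dots$ in turn.
The norm is at least halved each time and $C^k$ is finite, so after some number $n$ of steps we reach the zero cocycle.
Then $g=g_1+\dots+g_n$ satisfies $\delta g=h$ and
$\|g\|\le\frac{3}{2\beta}(1+\frac12+\frac14+\cdots)\|h\|=\frac3\beta\|h\|$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}

\begin{proof}
Let $0\le r\le d-1$. By Theorem \ref{thm-fill}, every $r$-cocycle of norm less than $\mu$ is a coboundary.
Thus $Syst^r(X)\ge\mu$.

Let $0\le k\le d-2$ and $f\in C^k$.
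We need $z\in Z^k$ with $\mu\|f+z\|\le\|\delta f\|$.
If $\|\delta f\|\ge\mu$, take $z=0$ and use $\|f\|\le1$.
Otherwise Theorem \ref{thm-fill}, applied to $\delta f\in Z^{k+1}$, gives $g\in C^k$ with $\delta g=\delta f$ and $\|g\|\le\frac3\beta\|\delta f\|$.
Take $z=f+g$ and use $\mu\le\beta/3$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Ramanujan complexes} \label{sec-ram}

We now deduce Theorem \ref{thm-top}; this deduction is not new.
For a finite vector space $V$, let $\mathbb{P}(V)$ be the spherical building whose faces are the flags of nonzero proper subspaces of $V$.
We quote three published results, which are also outside inputs in \cite{EK}.
\begin{enumerate}
\item[(a)] (\cite[Theorem~1.1]{LSV}.)
For each $d\ge2$ and prime power $q$, there are arbitrarily large connected $d$-complexes in which every vertex link is isomorphic to $\mathbb{P}(\F_q^{d+1})$, namely the Ramanujan complexes.
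\item[(b)] (\cite{Gro,LMM}.)
For each $d\ge2$ there is $0<\beta_d\le1$ such that $\mathbb{P}(\F_q^{d+1})$ is a $\beta_d$-coboundary expander for every $q$.
\item[(c)] (\cite[Theorem~8]{DKW}.)
Given $d,Q,\epsilon,\mu$, there is $c>0$ such that every sufficiently large $d$-dimensional $(\epsilon,\mu)$-cosystolic expander of $Q$-bounded degree has the $c$-topological overlapping property.
(Large size and bounded degree ensure the local sparsity required there.)
\end{enumerate}

Skeleton expansion will come from Oppenheim's trickling down argument, which we reproduce.
For a pure complex $Y$ of positive dimension, let $(x,y)$ be an edge chosen according to its weight and ordered at random.
Let $\lambda(Y)$ be the second largest eigenvalue of the self-adjoint operator $P\varphi(v)=\E[\varphi(y)\mid x=v]$.
For every $\lambda\ge\lambda(Y)$ and $\varphi:Y(0)\to\mathbb{R}$, splitting off the constant part of $\varphi$ gives
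\begin{equation} \label{eq-mix}
\E[\varphi(x)\varphi(y)]\le\lambda\,\E[\varphi(x)^2]+(1-\lambda)\,(\E[\varphi(x)])^2.
\end{equation}
Taking $\varphi$ to be an indicator function shows that $Y$ is a $\lambda$-skeleton expander, provided $\lambda>0$.

\begin{lem}[\cite{Opp}] \label{lem-trickle}
Let $Y$ be a connected pure complex of dimension at least $2$, and let $t>1$.
If $\lambda(Y_v)\le1/t$ for every vertex $v$, then $\lambda(Y)\le1/(t-1)$.
\end{lem}

\begin{proof}
Put $s=\lambda(Y)<1$, and choose $\varphi$ with $P\varphi=s\varphi$ and $\E[\varphi(x)^2]=1$.
Let $(x,y,z)$ be a triangle chosen according to its weight and ordered at random.
Given $z$, the pair $(x,y)$ is a random edge of $Y_z$, by \eqref{eq-link}, and $\varphi(x)$ has mean $s\varphi(z)$.
Applying \eqref{eq-mix} in $Y_z$ and averaging over $z$ gives $s\le\frac1t+(1-\frac1t)s^2$.
Thus $ts(1-s)\le1-s^2$, and so $ts\le1+s$.
\end{proof}

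\begin{cor} \label{cor-ram}
Let $d\ge2$, and let $\mu$ be given by \eqref{eq-mu} with $\beta=\beta_d$.
If $X$ is as in (a) and $\sqrt q\ge d+1/\mu$, then $X^{(d-1)}$ is a $(\mu,\mu)$-cosystolic expander in its own norm.
\end{cor}

\begin{proof}
A proper link of $X$ is a join of buildings $\mathbb{P}(W)$, where $W$ runs over the successive quotients of a flag.
It has positive dimension, so it is either a join of at least two nonempty complexes, or a single $\mathbb{P}(W)$ with $\dim W\ge3$.
In both cases it is connected.

A one-dimensional link is a complete bipartite graph or the incidence graph of a projective plane of order $q$.
Its second eigenvalue is $0$ or $\sqrt q/(q+1)$, hence at most $1/\sqrt q$.
By Lemma \ref{lem-trickle} and induction, every link $Y$ of dimension $j\ge1$, including $X$ itself, has $\lambda(Y)\le1/(\sqrt q-j+1)\le\mu$.
Together with (b), this verifies the hypotheses of Theorem \ref{thm-main}.
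Every $(d-1)$-face lies in exactly $q+1$ faces of dimension $d$, so the two norms on $X^{(d-1)}$ agree by Lemma \ref{lem-skel}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-top}]
Apply Corollary \ref{cor-ram} in dimension $d+1$, with one fixed large $q$.
The $d$-skeletons of the complexes in (a) are then arbitrarily large $(\mu,\mu)$-cosystolic expanders, whose degree is bounded in terms of $d$ and $q$.
Now apply (c).
\end{proof}

We end with two remarks on the criterion.

\begin{rem}
Although we did not need it, the isoperimetric inequality for small locally minimal cochains \cite[Theorem~3.2]{EK} also follows, with the constant $\beta/2$ in every dimension.
Let $X$ be as in Theorem \ref{thm-main}, let $0\le k\le d-1$, and let $h\in C^k$ have norm less than $\mu$.
Suppose that $\|h+\delta g\|\ge\|h\|$ for all $v$ and all $g\in C^{k-1}[v]$.
Define $h_v$ and $g_v$ as before, noting that the proof of \eqref{eq-split} did not use $\delta h=0$.
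Then $\|h\|\le\|h+\delta g_v\|\le\|h\|-\|h_v\|+\|h_v+\delta g_v\|$, so $\beta\|h_v\|\le\|\delta h_v\|$.
Summing over $v$ and using \eqref{eq-split} gives $\|\delta h\|\ge\frac\beta2\|h\|$.
For comparison, the constant in \cite{KM3} is $\beta^k/(k!\,(k+1)^4)$, though it holds there for much larger cochains.
\end{rem}

\begin{rem} \label{rem-norm}
A cosystolic bound that depends only on $d$ and $\beta$ must be read in the norm of $X$, both here and in \cite{EK}.
To see this, let $X$ be the disjoint union of two complete tripartite $2$-complexes, with parts of sizes $(n,n,n)$ and $(1,1,n^3)$.
The inequality $\|E(A,A)\|\le\|A\|^2$ holds in each component and in each vertex link, and the vertex links are $1$-coboundary expanders.
Both components have $n^3$ triangles, so $\|E(A,A)\|\le2\|A\|^2$ in $X$.
Thus the hypotheses hold with $\beta=1$ and every $\alpha>0$.
The vertex set of the first component lies in $Z^0\setminus B^0$.
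Its norm in $X$ is $1/2$, whereas its norm in the graph $X^{(1)}$ is $3n^2/(2n^3+3n^2+1)$, which tends to $0$.
\end{rem}

\end{document}
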